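\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[A short proof of travelling-wave behaviour]{A short proof of travelling-wave behaviour in doubly nonlinear reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Du, G\'arriz and Quir\'os proved that radial, compactly supported, spreading solutions of $u_t=\Delta_pu^m+h(u)$, with $p\ge2$ and $m(p-1)>1$, converge to the finite travelling wave with a logarithmic delay, and that so do their free boundaries. We give a short proof of this theorem under the same hypotheses. It rests on the comparison principle and on a single family of barriers, obtained by displacing the level sets of the planar wave. It needs no pointwise bound for the flux, no travelling waves for auxiliary equations and no classification of eternal solutions. The coefficient of the logarithm is obtained from two integrals of the planar wave.
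\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary derivation of the precise large time asymptotics for
\begin{equation}\label{eq:main}
u_t=\Delta_pu^m+h(u)\quad\text{in }\R^N\times\R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\R^N.
\end{equation}
Here $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$, $N\ge1$, and $u_0\ge0$ is a bounded function with compact support. The exponents satisfy
\begin{equation}\label{eq:exponents}
p\ge2,\qquad m(p-1)>1,
\end{equation}
so that diffusion is slow and solutions have a free boundary. The reaction $h\in C^1([0,\infty))$ satisfies, for some $a\in[0,1)$,
\begin{equation}\label{eq:reaction}
\begin{gathered}
h(0)=0,\qquad h\le0\text{ in }[0,a],\qquad h>0\text{ in }(a,1),\qquad h<0\text{ in }(1,\infty),\\
h'(1)<0,\qquad \int_0^1h(v)v^{m-1}\,{\rm d}v>0.
\end{gathered}
\end{equation}
This covers monostable, bistable and combustion reactions. A solution is called \emph{spreading} if it tends to $1$ locally uniformly as $t\to\infty$.

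For linear diffusion, convergence to a travelling wave goes back, in the bistable case, to Fife and McLeod~\cite{FM}. The logarithmic delay caused by curvature was found by Uchiyama~\cite{Uchiyama}. For the porous medium equation, $p=2$, the one-dimensional problem was studied by Bir\'o~\cite{Biro} and G\'arriz~\cite{Garriz}, and more recently, in periodic media, by Lou and Lu~\cite{LouLu}. The radial problem with logistic reaction was solved by Du, Quir\'os and Zhou~\cite{DQZ}. The general case~\eqref{eq:exponents}--\eqref{eq:reaction} is due to Du, G\'arriz and Quir\'os~\cite{DGQ}. They showed that a radial spreading solution approaches the finite travelling wave, with its front at $|x|=c^*t-(N-1)c_\#\log t+r_0+o(1)$.

The proof in~\cite{DGQ}, which develops the scheme of~\cite{DQZ}, has five main parts:
\begin{enumerate}
\item the construction of waves for an equation with a convection term, and a study of their differentiability with respect to that term;
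\item preliminary estimates on the spreading speed and on the exponential approach to $1$ behind the front, followed by barriers that locate the front up to $O(1)$;
\item a Bernstein estimate for the flux;
\item a classification of the eternal solutions that lie between two waves;
\item a passage to the limit along a sequence of times, which is then upgraded to full convergence.
\end{enumerate}
Our proof has one barrier computation, Lemma~\ref{lem:barrier}, which is used twice. The first use traps the solution between two translates of the wave, with the right logarithmic shift. The second shows that the two optimal translates coincide. Since the barriers have free boundaries, the convergence of the interface needs no separate argument. Parts (1), (3), (4), (5) and the preliminary estimates in (2) disappear. We take for granted only the basic well-posedness theory and the existence of the planar wave, both of which are needed to state the theorem. No result proved in~\cite{DGQ} or~\cite{DQZ} is used.

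Several of the ingredients are known in other settings. Paying for a decaying error in height with a bounded shift is the idea of Fife and McLeod~\cite{FM}. Its multiplicative form, which respects free boundaries, appears in~\cite{Biro,Garriz,DQZ,DGQ}. Correctors determined by a solvability condition are classical in the asymptotic analysis of fronts; see~\cite{vS}, and~\cite{AHM} for their use in barriers. The inverse of the wave profile serves as a change of variables in~\cite{BBS}, and radial barriers flattened near the origin are used in~\cite{BHM}. Our last step follows the squeezing technique of Chen~\cite{Chen}. That technique needs a strong maximum principle, which is not at hand for~\eqref{eq:main}. We replace it by an explicit barrier of Hopf--Nirenberg type~\cite{Nirenberg} which remains valid up to the free boundary. This barrier, and the observation that one linear operator controls both the logarithmic shift and the squeezing, are our contribution.

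\section{Preliminaries and main results}

\noindent\emph{Notation. } We write $\cL w:=w_t-\Delta_pw^m-h(w)$ and $\alpha:=1/(p-1)$. By~\eqref{eq:exponents}, $\alpha\le1$ and $\alpha<m$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{Well-posedness}
A \emph{subsolution} in $\R^N\times[t_0,t_1]$ is a bounded, continuous function $w\ge0$ with $\nabla w^m\in L^p_{\rm loc}(\R^N\times[t_0,t_1])$ and $\cL w\le0$ in the sense of distributions. For a \emph{supersolution} we ask $\cL w\ge0$. We use two standard facts.

\smallskip
\noindent\emph{Existence and uniqueness.} Problem~\eqref{eq:main} has a unique weak solution of finite energy~\cite{AL,Otto}. It is bounded, it is continuous for $t>0$~\cite{PV,Vespri}, and its support is bounded on bounded time intervals~\cite{GK96}. By uniqueness, it is radial if $u_0$ is.

\smallskip
\noindent\emph{Comparison.} If $\underline w$ is a subsolution with bounded support, $\overline w$ is a supersolution, and $\underline w\le\overline w$ at time $t_0$, then $\underline w\le\overline w$ in $\R^N\times[t_0,t_1]$. This is the comparison principle of~\cite{Otto}, applied in a large ball.

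\smallskip
In particular, comparison with solutions of $y'=h(y)$ gives
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le1.
\end{equation}

\subsection{Travelling waves}\label{subsect:TW}
In one dimension the equation has a unique finite wavefront $U(x-c^*t)$, up to translations, and $c^*>0$; see~\cite{GK04} for $p=2$ and~\cite{Audrito,AV,Garriz2} for $p>2$. We normalize it so that its front is at the origin. The profile $U$ is continuous, vanishes in $[0,\infty)$, is $C^1$ with $U'<0$ in $\R_-$, and satisfies $U(-\infty)=1$. Its flux $\Phi:=|(U^m)'|^{p-1}$ is continuous in $\R$, $\Phi(-\infty)=0$, and
\begin{equation}\label{eq:TW}
\Phi'=h(U)+c^*U'\quad\text{in }\R_-.
\end{equation}

\subsection{Convergence to travelling waves}
Define
\begin{equation}\label{eq:csharp}
\omega(z):=\exp\Big(-\alpha\int_z^0\frac{h(U)}{\Phi}\Big),\qquad
\kappa:=\frac{\int_{-\infty}^0\omega\,\Phi}{\int_{-\infty}^0\omega\,|U'|},\qquad
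c_\#:=\frac{\kappa}{c^*}.
\end{equation}
We will see that $0<\kappa<\infty$. For a radial solution $u=u(r,t)$, the position of the interface is $\eta(t):=\inf\{r>0:u(x,t)=0\text{ for }|x|>r\}$. The following is~\cite[Theorem 2.4]{DGQ}.

\begin{Theorem}\label{thm:main}
Assume~\eqref{eq:exponents} and~\eqref{eq:reaction}. If $u$ is a spreading solution of~\eqref{eq:main} whose initial datum is bounded, radial and compactly supported, then for some $r_0\in\R$
\begin{gather*}
\lim_{t\to\infty}\ \sup_{r\ge0}\big|u(r,t)-U\big(r-c^*t+(N-1)c_\#\log t-r_0\big)\big|=0,\\
\lim_{t\to\infty}\big[\eta(t)-c^*t+(N-1)c_\#\log t\big]=r_0.
\end{gather*}
\end{Theorem}

In~\cite{DGQ} the constant $c_\#$ is defined as $-c'(0)/c^*$, where $c(\gamma)$ is the speed of the finite wavefront of
\begin{equation}\label{eq:convection}
u_t=\big(|(u^m)_r|^{p-2}(u^m)_r\big)_r+\gamma\,|(u^m)_r|^{p-2}(u^m)_r+h(u).
\end{equation}
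Lemma~\ref{lem:constant} shows that the two definitions agree; it has no other role in the paper. For $p=2$ and the logistic reaction, formula~\eqref{eq:csharp} is already in~\cite[Section 2]{DQZ}. For instance, if in addition $m=2$, then $U=(1-{\rm e}^{z/2})_+$, $c^*=1$, $\omega={\rm e}^z$ and $c_\#=1/2$.

The first half of the proof does not use symmetry. It yields the bounds for general data obtained in~\cite[Corollary 2.1]{DGQ}.

\begin{Corollary}\label{cor:nonradial}
Assume~\eqref{eq:exponents} and~\eqref{eq:reaction}, and let $u$ be any spreading solution of~\eqref{eq:main}. For large $t$, its free boundary and each level set $\{u(\cdot,t)=l\}$, $l\in(0,1)$, stay within a bounded distance of the sphere $|x|=c^*t-(N-1)c_\#\log t$. Moreover, $u\to1$ uniformly in $\{|x|\le c^*t-(N-1)c_\#\log t-R(t)\}$ whenever $R(t)\to\infty$.
\end{Corollary}

The idea is to describe a function close to the wave by the displacement $\theta(z,t)$ of its level $U(z)$, $z\le0$. In this description the free boundary is fixed at $z=0$, and to first order $\theta_t=\cA\theta$ for a linear operator $\cA$ with no term of order zero. We need two functions associated with $\cA$. The first, $Y$, absorbs the curvature of the front. The second, $\psi$, spreads a small local gain up to the free boundary.

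\section{ODE analysis}

\noindent\emph{Notation. } From now on $c:=c^*$. For $z<0$ we put
\[
P:=-U'=\frac{\Phi^\alpha}{mU^{m-1}}>0,\qquad D:=\frac\Phi P,\qquad H:=\frac{h(U)}P.
\]
Thus~\eqref{eq:TW} reads $\Phi'/P=H-c$. It also shows that $\Phi,P\in C^1(\R_-)$.

\subsection{Behaviour of the profile}

\begin{Lemma}\label{lem:profile}
{\rm (a)} As $z\to0^-$, $\Phi/U\to c$ and $U/P\to0$.

\noindent{\rm (b)} Near $-\infty$, $\Phi\asymp(1-U)^{p-1}$ and $P\asymp1-U\asymp h(U)$.

\noindent{\rm (c)} $D$ and $H$ extend to bounded continuous functions in $(-\infty,0]$ with $D(0)=H(0)=0$. Moreover, $P$ decays exponentially at $-\infty$, and $(1+z^2)P\le C(P+U)$ in $\R_-$.
\end{Lemma}

\begin{proof}
(a) By~\eqref{eq:TW}, $\Phi(z)=cU(z)-\int_z^0h(U)$, and the integral is $O(|z|U(z))$. Hence $\Phi/U\to c$, and $U/P=mU^m\Phi^{-\alpha}\to0$ because $m>\alpha$.

(b) Write $\Phi=\phi(U)$. Then $\phi(1)=0$ and $\phi'=c-F(v)\phi^{-\alpha}$, where $F(v)=mv^{m-1}h(v)$. In some interval $[v_1,1)$ we have $F_1(1-v)\le F(v)\le F_2(1-v)$ with $F_1,F_2>0$. There we compare $\phi$ with $\phi_b(v):=(b(1-v))^{p-1}$. If $b>F_2/c$, then $\phi'>0>\phi_b'$ wherever $\phi>\phi_b$. If $b>0$ is small, then wherever $\phi<\phi_b$ we have, since $p\ge2$,
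\[
\phi'\le c-F_1/b<-(p-1)b^{p-1}\le\phi_b'.
\]
In either case the gap between $\phi$ and $\phi_b$ would keep growing up to $v=1$, where both vanish. So neither situation occurs, and $\phi\asymp(1-v)^{p-1}$. The claim about $P$ follows.

(c) This is immediate from (a) and (b), since $(1-U)'=P\asymp1-U$ near $-\infty$.
\end{proof}

\subsection{The linearized operator}
Let $B:=pH-(p-1)c$. Since $\omega'/\omega=\alpha h(U)/\Phi$, we may define
\[
\cA\theta:=(p-1)D\,\theta''+B\,\theta'=\frac{p-1}{\omega P}\,(\omega\Phi\theta')'.
\]
This operator arises as follows. Let $|\theta'|\le1/2$ and $q:=1+\theta'$. Then
\[
(\Phi q^{1-p})'/P=(H-c)q^{1-p}-(p-1)q^{-p}D\theta''.
\]
Since $H$ is bounded, Taylor's formula gives, uniformly in $z<0$,
\begin{equation}\label{eq:linearization}
\frac{(\Phi q^{1-p})'}{P}-Hq=-c-\cA\theta+O(\nu^2),\qquad \nu:=|\theta'|+D|\theta''|.
\end{equation}

\begin{Lemma}\label{lem:corrector}
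We have $0<\kappa<\infty$, and there is a function $Y\in C^2(\R_-)$, with $Y(0^-)=0$ and with $Y'$ and $DY''$ bounded, such that $\cA Y=D-\kappa$.
\end{Lemma}

\begin{proof}
The function $h(U)/\Phi$ is bounded near $0$ and positive near $-\infty$. Hence $\omega$ is positive, continuous and bounded in $(-\infty,0]$. As $\Phi\le CP$ and $\int_{-\infty}^0P=1$, we get $0<\kappa<\infty$. Define
\[
Y'(z):=\frac{\alpha}{\omega(z)\Phi(z)}\,J(z),\qquad J(z):=\int_{-\infty}^z\omega(\Phi-\kappa P)=-\int_z^0\omega(\Phi-\kappa P).
\]
The two expressions for $J$ agree by the choice of $\kappa$, and $\cA Y=D-\kappa$.

Near $0$ the second expression gives $|J|\le C\int_z^0P=CU\le C\omega\Phi$. Near $-\infty$, Lemma~\ref{lem:profile}(b) gives
\[
\omega|\Phi-\kappa P|\le C\omega h(U)=C(p-1)\Phi\omega',
\]
and also $\Phi(y)\le C\Phi(z)$ for $y\le z$. So the first expression gives $|J|\le C\omega\Phi$ there too. Thus $Y'$ is bounded, and so is $DY''=\alpha(D-\kappa-BY')$.
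\end{proof}

\subsection{Identification of the constant}

\begin{Lemma}\label{lem:constant}
If $\gamma>0$ is small and~\eqref{eq:convection} has a finite wavefront with speed $c(\gamma)$, then $c(\gamma)=c-\kappa\gamma+O(\gamma^2)$. In particular, $c_\#=-c'(0)/c^*$.
\end{Lemma}

\begin{proof}
As a function of the level $v\in(0,1)$, the flux $\phi_\gamma>0$ of that wavefront satisfies
\[
\phi_\gamma'=c(\gamma)+G(v,\phi_\gamma),\qquad G(v,\phi):=mv^{m-1}\big(\gamma\phi^{1-\alpha}-h(v)\phi^{-\alpha}\big),
\]
and $\phi_\gamma(1)=0$. As in Lemma~\ref{lem:profile}(a), now with the integrating factor ${\rm e}^{\gamma z}$, we have $\phi_\gamma(v)/v\to c(\gamma)$ as $v\to0$.

Let $q=1+\gamma Y'$ and define $\tilde\phi$ by $\tilde\phi(U)=\Phi q^{1-p}$, so that $\tilde\phi(0)=\tilde\phi(1)=0$. Then $G(v,\tilde\phi)=\gamma Dq^{2-p}-Hq$, which tends to $0$ as $v\to0$. By~\eqref{eq:linearization},
\[
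\tilde\phi'-G(v,\tilde\phi)=c+\gamma\cA Y-\gamma D+O(\gamma^2)=c-\kappa\gamma+O(\gamma^2).
\]
Suppose that $c(\gamma)$ exceeds the supremum of the left-hand side. Then $\phi_\gamma-\tilde\phi$ is positive near $v=0$. It has no zero in $(0,1)$, since its derivative would be positive at the first one. For $v>a$ the function $G$ is increasing in $\phi$, so $\phi_\gamma-\tilde\phi$ increases in $(a,1)$. This is impossible, because it vanishes at $v=1$. In the same way, $c(\gamma)$ cannot be below the infimum.
\end{proof}

\section{Sub- and supersolutions}

\subsection{Displaced profiles}
Given $\Theta:(-\infty,0]\to\R$ with Lipschitz constant at most $1/2$, we define a continuous nonincreasing function $U[\Theta]$ on $\R$ by
\[
U[\Theta]\big(z+\Theta(z)\big)=U(z)\quad\text{for }z\le0,\qquad U[\Theta]=0\quad\text{in }[\Theta(0),\infty).
\]
For a constant $s$, $U[s]=U(\cdot-s)$. We note that
\begin{equation}\label{eq:order}
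\Theta_1\le\Theta_2\ \text{ in }[-L,0]\quad\Longrightarrow\quad U(-L)\,U[\Theta_1]\le U[\Theta_2]\ \text{ in }\R.
\end{equation}
Indeed, $U[\Theta_1]\le U[\Theta_2]$ to the right of $-L+\Theta_1(-L)$, and $U[\Theta_2]\ge U(-L)$ to the left of that point.

Fix a smooth radial function $\rho:\R^N\to[1,\infty)$ with $\rho(x)=|x|$ for $|x|\ge2$ and $\rho(x)\le2$ for $|x|\le2$. Then
\begin{equation}\label{eq:rho}
|\nabla\rho|^p=1+O(\rho^{-2}),\qquad \Delta_p\rho=\frac{N-1}{\rho}+O(\rho^{-2}).
\end{equation}

\noindent\emph{Notation. } In the rest of the paper,
\[
k(t):=ct-(N-1)c_\#\log t,\qquad \gamma(t):=\frac{N-1}{ct},\qquad \xi:=\rho(x)-k(t).
\]
Thus $k'=c-\kappa\gamma$. When double signs appear, one takes either all the upper or all the lower ones.

\begin{Lemma}\label{lem:barrier}
There are constants $\mu,\beta_0>0$ and $K\ge1$, depending only on $m,p,N,h$, with the following property. Let $I\subset[1,\infty)$ be an interval, and let $\beta,s\in C^1(I)$ satisfy
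\[
\beta\le\beta_0,\qquad\beta'\ge-\mu\beta,\qquad s'=\pm K\beta,\qquad|s|\le t^{1/4}.
\]
Assume one of the following:
\begin{itemize}
\item[(i)] $\theta(z,t)=\gamma(t)Y(z)$ and $\beta\ge Kt^{-3/2}$;
\item[(ii)] $\theta=\mp\psi$, where $\psi\in C^2((-\infty,0]\times I)$, $\psi_t\le\cA\psi$, and $\beta\ge K(t^{-1}+\|\psi\|_{C^2}^2)$.
\end{itemize}
Then
\[
w(x,t):={\rm e}^{\pm\beta(t)}\,U\big[s(t)+\theta(\cdot,t)\big](\xi)
\]
is a supersolution for the upper signs and a subsolution for the lower ones.
\end{Lemma}

\begin{proof}
We will choose $K$ large and then $\beta_0\le1/K$ small; the constants $C$ below depend on neither. Let $E:=t^{-3/2}$ in case (i) and $E:=t^{-1}+\|\psi\|_{C^2}^2$ in case (ii), so that $E\le\beta/K$. The quantity $\nu=|\theta_z|+D|\theta_{zz}|$ satisfies $\nu^2\le CE$. In particular we may assume $|\theta_z|\le1/2$. Put $q:=1+\theta_z$.

Write $w=fV$ with $f={\rm e}^{\pm\beta}$. In the positivity set $V=U(z)$, where $z=z(x,t)<0$ is determined by
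\[
\rho(x)=X(z,t):=k(t)+s(t)+z+\theta(z,t).
\]
Hence $\nabla z=\nabla\rho/q$ and $z_t=-X_t/q$, which gives
\begin{equation}\label{eq:derivatives}
V_t=\frac{PX_t}q,\qquad|\nabla V^m|^{p-2}\nabla V^m=-\Phi q^{1-p}|\nabla\rho|^{p-2}\nabla\rho.
\end{equation}
Both $w$ and its flux are bounded, and they vanish continuously on the $C^1$ hypersurface $\rho(x)=X(0,t)$. Therefore it suffices to prove $\pm\cL w\ge0$ pointwise where $w>0$.

\smallskip
\noindent\emph{Step 1: the function $V$.} By~\eqref{eq:derivatives}, and then by~\eqref{eq:linearization} and~\eqref{eq:rho},
\begin{align*}
\frac qP\,\cL V&=X_t+\frac{(\Phi q^{1-p})_z}{P}|\nabla\rho|^p-Hq+Dq^{2-p}\Delta_p\rho\\
&=X_t-c-\cA\theta+\frac{N-1}\rho D+O(\nu^2+\rho^{-2}).
\end{align*}
We have $|\rho-ct|\le C(t^{1/4}+|z|)$. Since $\rho\ge1$, this implies $ct/\rho\le C(t^{1/4}+|z|)$. Consequently
\[
\frac1{\rho^2}+\Big|\frac1\rho-\frac1{ct}\Big|\le C\,\frac{(t^{1/4}+|z|)^2}{t^2}\le Ct^{-3/2}(1+z^2).
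\]
As $X_t=c-\kappa\gamma\pm K\beta+\theta_t$, we arrive at
\[
\frac qP\,\cL V=\pm K\beta+\big\{\theta_t-\cA\theta+\gamma(D-\kappa)\big\}+O\big(E(1+z^2)\big).
\]
In case (i) the expression in braces equals $\gamma'Y=O(t^{-2}|z|)$, by Lemma~\ref{lem:corrector}. In case (ii) it equals $\pm(\cA\psi-\psi_t)+O(t^{-1})$. In both cases, using Lemma~\ref{lem:profile}(c),
\begin{equation}\label{eq:LV}
\pm\cL V\ge\beta\Big(\frac K2P-\frac CK(P+V)\Big).
\end{equation}
Moreover, $\rho\ge1$ forces $|z|\le Ct$. Hence $|X_t|\le C$ and $|V_t|\le CP$.

\smallskip
\noindent\emph{Step 2: the factor $f$.} Let $M:=m(p-1)$. For $\beta_0$ small, $f$ and $f^M$ lie in $[1/2,2]$. We have
\[
\cL w=f^M\cL V+\big[(f-f^M)V_t+(f^M-1)h(V)\big]+f'V+\big[h(V)-h(fV)\big].
\]
The first bracket is $O(\beta P)$, because $H$ is bounded. Next, $\pm f'V=\beta'fV\ge-2\mu\beta V$. Finally, by the mean value theorem in the variable $\beta$,
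\[
\pm\big[h(V)-h(fV)\big]=-\beta\,vh'(v)\quad\text{for some $v$ between $V$ and $fV$}.
\]
Take $\mu:=|h'(1)|/4$. There is an $L_0$ such that, if $\beta_0$ is small, $-vh'(v)\ge3\mu$ for $z\le-L_0$. For $-L_0\le z<0$ we have $|vh'(v)|\le CV$, and $V\le CP$ by Lemma~\ref{lem:profile}(a). So $-vh'(v)\ge3\mu V-CP$ for all $z<0$. Together with~\eqref{eq:LV} this gives
\[
\pm\cL w\ge\beta\Big[\Big(\frac K4-C\Big)P+\Big(\mu-\frac CK\Big)V\Big],
\]
which is nonnegative if $K$ is large.
\end{proof}

\subsection{Propagation of positivity}
The diffusion in $\cA$ vanishes at $z=0$. However, $B(0)=-(p-1)c<0$, so the drift there carries information from the interior to the boundary. This is what makes the next construction possible.

\begin{Lemma}\label{lem:hopf}
Let $z_0<0$, $0<\ell<|z_0|$ and $L>0$. There exist $T>0$ and a nonnegative, compactly supported $\psi\in C^2((-\infty,0]\times[0,T])$ such that
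\[
\psi_t\le\cA\psi,\qquad\psi(z,0)=0\ \text{ if }|z-z_0|\ge\ell,\qquad\psi(\cdot,T)\ge1\ \text{ in }[-L,0].
\]
\end{Lemma}

\begin{proof}
Let $\sigma:=-B(0)/2>0$ and $\zeta(z,t):=(\ell+\sigma t)^2-(z-z_0)^2$. Fix $T$ with $\zeta(\cdot,T)\ge1$ in $[-L,0]$, and set $\psi:={\rm e}^{\Lambda(T-t)}\zeta_+^3$. Only the differential inequality needs checking, and only in the compact set $\Omega:=\{\zeta\ge0,\ z\le0,\ 0\le t\le T\}$. There
\[
\psi_t-\cA\psi={\rm e}^{\Lambda(T-t)}\zeta\,(S-\Lambda\zeta^2),\qquad S:=3\zeta(\zeta_t-\cA\zeta)-6(p-1)D\zeta_z^2,
\]
and $S$ is continuous. Consider a point of $\Omega$ where $\zeta=0$. If $z<0$, then $D\zeta_z^2>0$ at this point. If $z=0$, then $\ell+\sigma t=|z_0|$, and
\[
\zeta_t-\cA\zeta=2|z_0|\big(\sigma+B(0)\big)<0.
\]
In both cases $S\le0$ in a neighbourhood of the point in $\Omega$. By compactness, $\zeta$ has a positive lower bound in $\{S>0\}$. Hence $S\le\Lambda\zeta^2$ in $\Omega$ if $\Lambda$ is large.
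\end{proof}

\section{Convergence}

In this section $o(1)$ denotes a function of $t$ alone that tends to $0$ as $t\to\infty$. Inequalities involving it are meant for all $x\in\R^N$ and all large $t$.

\subsection{Logarithmic shift}
We first show that an error $\delta$ in height costs at most a shift of order $\delta$.

\begin{Lemma}\label{lem:stability}
There are constants $\delta_0,C_0>0$, depending only on $m,p,N,h$, such that for all $\delta\in(0,\delta_0]$ and $s_0\in\R$ there is a time $t_*(\delta,s_0)$ with the following property. Let $\tilde u$ be a time translate of a solution of~\eqref{eq:main}, defined and continuous for $t\ge t_0$, where $t_0\ge t_*(\delta,s_0)$. Then
\begin{align*}
\tilde u\le{\rm e}^{\delta}U(\xi-s_0)\ \text{ at }t=t_0\quad&\Longrightarrow\quad\tilde u\le{\rm e}^{o(1)}U(\xi-s_0-C_0\delta),\\
\tilde u\ge{\rm e}^{-\delta}U(\xi-s_0)\ \text{ at }t=t_0\quad&\Longrightarrow\quad\tilde u\ge{\rm e}^{-o(1)}U(\xi-s_0+C_0\delta).
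\end{align*}
\end{Lemma}

\begin{proof}
Let $\delta_0:=\beta_0/3$, $C_0:=3+2K/\mu$, and
\[
\beta(t):=2\delta{\rm e}^{-\mu(t-t_0)}+Kt^{-3/2},\qquad s(t):=s_0\pm\Big(\delta+K\int_{t_0}^t\beta\Big).
\]
If $t_*$ is large, Lemma~\ref{lem:barrier}(i) applies in $[t_0,\infty)$ and provides a barrier $w$. For $t\ge t_0$ we may also assume that
\[
|s(t)-s_0|\le(C_0-1)\delta,\qquad U(-\sqrt t)\ge{\rm e}^{-\delta},\qquad|\gamma(t)Y|\le\delta\ \text{ in }[-\sqrt t,0].
\]
At $t=t_0$ we have $\pm(s+\gamma Y-s_0)\ge0$ in $[-\sqrt{t_0},0]$ and $\beta\ge2\delta$. So~\eqref{eq:order} and the hypothesis give $\pm(w-\tilde u)\ge0$ at that time. By comparison, the same holds for all $t\ge t_0$. Since $|s+\gamma Y-s_0|\le C_0\delta$ in $[-\sqrt t,0]$, a second use of~\eqref{eq:order} gives the result, with $o(1)=\beta(t)-\log U(-\sqrt t)$.
\end{proof}

Given a spreading solution $u$, we define its optimal shifts by
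\[
s^+:=\inf\big\{s:u\le{\rm e}^{o(1)}U(\xi-s)\big\},\qquad s^-:=\sup\big\{s:u\ge{\rm e}^{-o(1)}U(\xi-s)\big\}.
\]

\begin{Lemma}\label{lem:trapping}
For every spreading solution, $-\infty<s^-\le s^+<\infty$.
\end{Lemma}

\begin{proof}
Let $t_*=t_*(\delta_0,0)$. By~\eqref{eq:limsup}, $u(\cdot,t_1)\le{\rm e}^{\delta_0/2}$ for some $t_1>0$. This function has bounded support, so it lies below ${\rm e}^{\delta_0}U(\rho-k(t_0))$ for some $t_0\ge t_*$. We apply Lemma~\ref{lem:stability} to $u(\cdot,t+t_1-t_0)$. Since $k(t+\tau)-k(t)$ stays bounded as $t\to\infty$ for each fixed $\tau$, we get $s^+<\infty$.

The function ${\rm e}^{-\delta_0}U(\rho-k(t_*))$ has compact support and is at most ${\rm e}^{-\delta_0}<1$. Since $u$ spreads, it lies below $u(\cdot,t_2)$ for some $t_2>0$. The same argument now gives $s^->-\infty$. Finally, $s^-\le s^+$ follows by comparing supports.
\end{proof}

Thus, for every $\varepsilon>0$,
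\begin{equation}\label{eq:sandwich}
{\rm e}^{-o(1)}U(\xi-s^-+\varepsilon)\le u\le{\rm e}^{o(1)}U(\xi-s^+-\varepsilon).
\end{equation}
Corollary~\ref{cor:nonradial} follows at once.

\subsection{Convergence}
From now on $u$ is radial, and it remains to prove that $s^-=s^+$. The only regularity we need comes from the energy inequality.

\begin{Lemma}\label{lem:equicontinuity}
For each $\xi_0\in\R$ there are times $t_n\to\infty$ such that the functions $\xi\mapsto u(k(t_n)+\xi,t_n)$ are equicontinuous in $[\xi_0-1,\xi_0+1]$.
\end{Lemma}

\begin{proof}
Let $A:=|\xi_0|+c+1$ and let $n$ be large. Take a radial cut-off function $\chi$ with $|\nabla\chi|\le1$, equal to $1$ for $|r-k(n)|\le A$ and to $0$ for $|r-k(n)|\ge A+1$. We test the equation with $u^m\chi^p$ over $(n,n+1)$. Since $u$ is bounded, Young's inequality gives
\[
\int_n^{n+1}\!\!\int_{\R^N}\chi^p|\nabla u^m|^p\le C\,|\operatorname{supp}\chi|\le Ck(n)^{N-1},
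\]
with $C$ independent of $n$. Hence $\int_{k(n)-A}^{k(n)+A}|(u^m)_r(r,t_n)|^p\,{\rm d}r\le C$ for some $t_n\in(n,n+1)$. So the functions $u^m(\cdot,t_n)$ are uniformly H\"older continuous in these intervals. This suffices, because $|k(t_n)-k(n)|\le c$.
\end{proof}

\begin{Lemma}\label{lem:squeeze}
For every radial spreading solution, $s^-=s^+$.
\end{Lemma}

\begin{proof}
Suppose that $s^-<s^+$. We will improve one of the two optimal shifts.

\smallskip
\noindent\emph{Step 1: a local gap.} Let $\xi_0:=s^--1$ and $4d:=U(\xi_0-s^+)-U(\xi_0-s^-)>0$, and take $t_n$ from Lemma~\ref{lem:equicontinuity}. At $\xi=\xi_0$, $t=t_n$, either $u\le U(\xi_0-s^+)-2d$ or $u\ge U(\xi_0-s^-)+2d$. We pass to a subsequence along which the same alternative holds. We use the upper signs below in the first case and the lower ones in the second. By equicontinuity there is an $\ell\in(0,1/2)$ such that, for all $n$,
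\begin{equation}\label{eq:gap}
\pm\big(U(\xi-s^\pm)-u\big)\ge d\qquad\text{for }|\xi-\xi_0|\le2\ell,\ t=t_n.
\end{equation}
Since $P/U\to0$ at $-\infty$, we can fix $L>1$ such that
\[
\lambda:=\sup_{z\le1-L}|(\log U)'(z)|\le\frac1{2C_0}.
\]
Let $\psi$ and $T$ be given by Lemma~\ref{lem:hopf} for these $\ell$ and $L$, and for $z_0:=\xi_0-s^\pm\le-1$.

\smallskip
\noindent\emph{Step 2: the gap reaches the free boundary.} We take $\varepsilon>0$ small, and then $n$ large depending on $\varepsilon$. For $t\in[t_n,t_n+T]$ let
\begin{gather*}
\beta:=\varepsilon^{3/2},\qquad s(t):=s^\pm\pm\beta\big(1+K(t-t_n)\big),\\
w:={\rm e}^{\pm\beta}\,U\big[s(t)\mp\varepsilon\psi(\cdot,t-t_n)\big](\xi).
\end{gather*}
Since $K(t^{-1}+\varepsilon^2\|\psi\|_{C^2}^2)\le\beta$, Lemma~\ref{lem:barrier}(ii) applies to $w$.

We claim that $\pm(w-u)\ge0$ at $t=t_n$. Consider first the points $\xi=z+s(t_n)\mp\varepsilon\psi(z,0)$ with $|z-z_0|<\ell$. There $\xi-s^\pm=z+O(\varepsilon)$, so $|\xi-\xi_0|\le2\ell$ and $|U(z)-U(\xi-s^\pm)|\le d$. By~\eqref{eq:gap},
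\[
\pm(w-u)\ge\pm(U(z)-u)\ge0.
\]
At all other points $w={\rm e}^{\pm\beta}U(\xi-s^\pm\mp\beta)$, and the claim follows from~\eqref{eq:sandwich} because $n$ is large. By comparison, $\pm(w-u)\ge0$ at $t=t_n+T$.

\smallskip
\noindent\emph{Step 3: the shift improves.} Let $t=t_n+T$ and
\[
s_0:=s(t)\mp\varepsilon=s^\pm\mp\big(\varepsilon-(1+KT)\beta\big),\qquad\delta:=\lambda\varepsilon+\beta.
\]
These two numbers do not depend on $n$. At the point where $w={\rm e}^{\pm\beta}U(z)$, $z\le0$, we have
\[
\xi-s_0=z\pm\varepsilon\big(1-\psi(z,T)\big).
\]
Now $1-\psi(z,T)\le0$ if $z\ge-L$. If $z<-L$, then $1-\psi(z,T)\le1$, and $\log U$ has Lipschitz constant at most $\lambda$ in $(-\infty,1-L]$. In both cases
\[
\pm U(z)\le\pm{\rm e}^{\pm\lambda\varepsilon}U(\xi-s_0),\qquad\text{and so}\qquad\pm w\le\pm{\rm e}^{\pm\delta}U(\xi-s_0).
\]
The last inequality also holds beyond the front of $w$. For the upper signs this is trivial. For the lower ones, the case $z=0$ shows that $U(\xi-s_0)$ already vanishes at that front.

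Hence $u$ satisfies the corresponding hypothesis of Lemma~\ref{lem:stability} at $t_0=t_n+T$, and $t_0\ge t_*(\delta,s_0)$ for large $n$. By the definition of $s^\pm$ we conclude that
\[
0\le\pm(s_0-s^\pm)+C_0\delta\le-\frac\varepsilon2+(1+KT+C_0)\,\varepsilon^{3/2}.
\]
Since $K$, $T$ and $C_0$ do not depend on $\varepsilon$, this is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_0:=s^-=s^+$. As $U$ is bounded and uniformly continuous, \eqref{eq:sandwich} shows that $u-U(\xi-r_0)\to0$ uniformly in $\R^N$. We may replace $\xi$ by $|x|-k(t)$ here, because the two agree for $|x|\ge2$ and both tend to $-\infty$ for $|x|\le2$. This is the first assertion. Comparing supports in~\eqref{eq:sandwich}, we get $|\eta(t)-k(t)-r_0|\le\varepsilon$ for every $\varepsilon>0$ and all large $t$. This is the second one.
\end{proof}

\end{document}
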